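\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\newcommand{\SC}[1]{\textnormal{\textsc{SC-to-}}\ensuremath{\mathcal{F}(#1)}}
\newcommand{\TSAT}{\textnormal{\textsc{3-SAT}}}

\title{Two reductions suffice for Subgraph Complementation to $T$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Subgraph Complementation to $T$-free graphs, we are given a graph and asked whether complementing one of its induced subgraphs can leave it with no induced copy of $T$. Antony, Pal, Sandeep, and Subashini showed that, for all but 41 trees $T$, this problem is NP-complete and has no subexponential-time algorithm under the Exponential Time Hypothesis. We give a short, self-contained proof that consists of two direct reductions from 3-SAT. It applies to every tree that contains an induced $P_5$ or an induced $K_{1,5}$. As a result, it also settles the case of $P_5$ and lowers the number of open trees from 37 to 7.
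\end{abstract}

\section{Introduction}
\label{sec:intro}

Forbidding a single induced subgraph $H$ defines the hereditary class of $H$-free graphs. Each way of modifying a graph then raises a classification question: for which $H$ is it hard to decide whether a given graph can be made $H$-free? This paper concerns the modification known as \emph{subgraph complementation}, in which we pick one set $S$ of vertices and exchange edges and non-edges inside $S$.

The operation comes from the work of Kami\'nski, Lozin, and Milani\v{c}~\cite{KLM} on clique-width. Fomin, Golovach, Str{\o}mme, and Thilikos~\cite{FGST} began its algorithmic study and gave polynomial-time algorithms for several target classes, among them the triangle-free graphs and the $P_4$-free graphs. Antony et al.~\cite{AGPSSS} proved hardness when $H$ is a path on at least 7 vertices, a star on at least 6 vertices, or a cycle on at least 8 vertices. Other target classes and an optimization version are treated in~\cite{APS,KPS,GP}.

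The work closest to ours is that of Antony, Pal, Sandeep, and Subashini~\cite{APSS}. Their main theorem states that the problem is NP-complete for every tree outside an explicit set $\mathcal{T}$ of 41 trees, and that it then admits no subexponential-time algorithm unless the Exponential Time Hypothesis (ETH) fails. The proof, in the arXiv version, combines nine constructions with the results of~\cite{AGPSSS} on paths and stars. It has separate arguments for 5-connected prime graphs, trees with at least four leaves, bistars, tristars, $P_6$, and one particular subdivided claw. We know of no other proof.

We prove the theorem with two constructions, and the only hardness result we import is that of \TSAT. The first construction handles every tree that contains a $P_5$. The second handles stars and bistars with a vertex of degree at least 5. Together they cover 30 trees of $\mathcal{T}$ as well. One of these is $P_5$, which was posed as a question in~\cite{FGST} and left open in~\cite{APSS}. The seven trees that remain open are
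\[
K_{1,3},\quad K_{1,4},\quad T_{1,2},\quad T_{1,3},\quad T_{2,2},\quad T_{2,3},\quad T_{3,3}.
\]

Several ingredients are borrowed. From~\cite{APSS} we take the use of a copy of $\overline{T}$ to keep a vertex out of the solution, the gadget that is one flipped pair away from $T$, and the idea of confining copies of $T$ to gadgets through the connectivity of $\overline{T}$. The skeleton of our second construction, and its padding by cliques, are adapted from the reductions for stars in~\cite{AGPSSS} and for bistars in~\cite{APSS}. Choosing one literal per clause subject to pairwise conflicts goes back to Karp~\cite{Karp}.

Two changes account for the simplification. In the first construction, a clause is a bare copy of $T$ from which the intended solution takes two vertices. Each gadget then interacts with the rest of the graph in a nonuniform way through two vertices only, and one short lemma on trees controls this interaction. In the second construction, a single component of constant size does the work of the forcing gadgets that~\cite{APSS} attaches to every vertex.

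\section{Preliminaries}
\label{sec:prelim}

\textbf{Graphs.}
Graphs are finite and simple. We write $\overline{G}$ for the complement of $G$, and $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. The path on $k$ vertices is $P_k$, and the star with $k$ leaves is $K_{1,k}$. Two disjoint vertex sets are \emph{adjacent} if all edges between them are present. A vertex of a tree is \emph{internal} if its degree is at least two.

For $0\le x\le y$, the tree $T_{x,y}$ consists of an edge $ab$ together with $x$ leaves attached to $a$ and $y$ leaves attached to $b$. We call $a$ the \emph{$x$-center} and $b$ the \emph{$y$-center}. It is a \emph{bistar} if $x\ge 1$, while $T_{0,y}$ is the star $K_{1,y+1}$. Every $P_5$-free tree with an edge has this form.

\medskip\noindent\textbf{Boolean satisfiability.}
An instance of \TSAT\ is a CNF formula $\Phi$ with $n$ variables and $m$ clauses, where each clause has three literals on distinct variables.

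\begin{proposition}[\cite{Karp,IPZ}]
\label{pro:sat}
\TSAT\ is NP-complete, and under the ETH it has no algorithm with running time $2^{o(n+m)}$.
\end{proposition}

\noindent\textbf{Subgraph complementation.}
For $S\subseteq V(G)$, the graph $G\oplus S$ differs from $G$ exactly on the pairs with both vertices in $S$. We write $\mathcal{F}(T)$ for the class of $T$-free graphs, that is, graphs with no induced copy of $T$.

\begin{mdframed}
\SC{T}: Does the input graph $G$ have a set $S\subseteq V(G)$ with $G\oplus S\in\mathcal{F}(T)$?
\end{mdframed}

Such a set $S$ is a \emph{solution}. For fixed $T$, a solution can be checked in polynomial time, so the problem is in NP. We call the problem \emph{hard} if it is NP-complete and, under the ETH, has no algorithm with running time $2^{o(|V(G)|)}$. By Proposition~\ref{pro:sat}, hardness follows from a polynomial-time reduction from \TSAT\ that produces $O(n+m)$ vertices.

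\begin{observation}
\label{obs:solution}
Let $S$ be a solution for $G$, and let $A\subseteq V(G)$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $A$ induces $T$ in $G$, then $|A\cap S|\ge 2$.
\item If $A$ induces $\overline{T}$ in $G$, then $A\not\subseteq S$.
\item If $A$ induces $T$ plus one extra edge $uv$ in $G$, then $A\cap S\ne\{u,v\}$.
\end{enumerate}
\end{observation}
\begin{proof}
If the conclusion fails, then in each case $A$ induces $T$ in $G\oplus S$.
\end{proof}

\noindent\textbf{Modules.}
A vertex set $M$ is a \emph{module} if each vertex outside $M$ is adjacent to all of $M$ or to none of $M$. To \emph{replace} a vertex $v$ by a graph $H$ is to delete $v$ and add a copy of $H$ adjacent to the former neighbors of $v$. This copy is a module. Since a tree $T$ is bipartite, the vertex set of $\overline{T}$ is a union of two cliques.

\begin{observation}
\label{obs:module}
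Let $T$ be a tree with three pairwise non-adjacent vertices, and let $A$ induce $T$ in a graph $F$. Let $M$ be a module of $F$ that induces a clique or $\overline{T}$. If $M$ contains an internal vertex $q$ of the tree induced by $A$, then $A\cap M=\{q\}$.
\end{observation}
\begin{proof}
As $M$ is a union of two cliques, $A\not\subseteq M$. Since $T$ is connected, some $v\in A\setminus M$ is adjacent to $M$. Let $r\in A$ be a neighbor of $q$ other than $v$. If $r\in M$, then $vqr$ is a triangle. So $r\notin M$, and any second vertex $q'\in A\cap M$ would give the cycle $vqrq'$.
\end{proof}

\section{Trees}
\label{sec:trees}

Our result is the following.

\begin{theorem}
\label{thm:main}
If a tree $T$ contains an induced $P_5$ or an induced $K_{1,5}$, then \SC{T} is NP-complete, and under the ETH it has no algorithm with running time $2^{o(|V(G)|)}$.
\end{theorem}

Section~\ref{sub:long} treats the trees containing a $P_5$, and Section~\ref{sub:short} treats stars and bistars. Section~\ref{sub:together} combines the two and derives the main theorem of~\cite{APSS}.

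\subsection{Trees containing a $P_5$}
\label{sub:long}

\begin{theorem}
\label{thm:long}
If a tree $T$ contains a $P_5$, then \SC{T} is hard.
\end{theorem}

Let $T$ have $t$ vertices. Fix a path $v_1v_2v_3v_4v_5$ in $T$ and a leaf $w$ of $T$. Note that $w$ has $t-2\ge 3$ non-neighbors other than itself. In the construction below, the \emph{literals of a variable} are the variable and its negation.

\begin{construction}
\label{con:long}
From a \TSAT\ formula $\Phi$, build a graph $G_\Phi$ in three steps.
\begin{itemize}
\item For each $B$ that is a variable or a clause, take a copy of $T$, called a \emph{block}. Denote its vertex set by $V_B$ and its copy of $w$ by $w_B$. Label every vertex of $V_B\setminus\{w_B\}$ with a literal of $B$, so that each literal of $B$ appears on some non-neighbor of $w_B$. Make every two blocks adjacent.

\item A \emph{conflict} is a pair $\{u,v\}$ of vertices with opposite labels, one in a variable block and one in a clause block. For each conflict, take a copy of $T$ with the extra edge $v_2v_4$. Identify $v_2$ with $u$ and $v_4$ with $v$, and replace each of the other vertices by $\overline{T}$. Let $I_{uv}$ be the set of new vertices. The graph on $I_{uv}\cup\{u,v\}$ is a \emph{conflict gadget}.

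\item Make each $I_{uv}$ adjacent to all vertices outside its conflict gadget.
\end{itemize}
\end{construction}

There are at most $t^2m$ conflicts, so $G_\Phi$ has $O(n+m)$ vertices. The blocks force a solution to choose a literal of each variable and each clause, and the conflict gadgets force these choices to agree.

The forward direction needs two lemmas. A \emph{broom} is a path $c\,c_1c_2c_3$ with at least one leaf attached to $c$.

\begin{lemma}
\label{lem:cut}
Let $X,Y,Z$ partition $V(T)$, where $X$ and $Y$ are nonempty and adjacent, and $Z$ is a possibly empty clique. Then $T$ is a broom with $Z=\{c_2,c_3\}$ and $\{X,Y\}=\{\{c\},N(c)\}$. In particular, each of $X$ and $Y$ contains a vertex with no neighbor in $Z$.
\end{lemma}
\begin{proof}
As $T$ has no 4-cycle, one of $X,Y$ is a single vertex $c$, and so $X\cup Y\subseteq N[c]$. In a tree, $N[c]$ contains at most three vertices of any path. Hence at least two vertices lie outside $N[c]$, and they all belong to $Z$. Since $|Z|\le 2$, the set $Z$ is an edge and $X\cup Y=N[c]$. Exactly one edge joins the subtrees on $N[c]$ and $Z$; call it $c_1c_2$, with $c_1\in N(c)$ and $c_2\in Z$. The other neighbors of $c$ are leaves, and there is at least one because $t\ge5$. Neither $c$ nor such a leaf has a neighbor in $Z$.
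\end{proof}

\begin{lemma}
\label{lem:gadget}
A conflict gadget is $T$-free.
\end{lemma}
\begin{proof}
The gadget is partitioned into modules $M_z$, for $z\in V(T)$, where $M_{v_2}=\{u\}$, $M_{v_4}=\{v\}$, and the others induce $\overline{T}$. Suppose that $A$ induces $T$ in the gadget. By Observation~\ref{obs:module}, each internal vertex of this copy is the only vertex of $A$ in its module.

Let $q\in M_z$ be an internal vertex of the copy. Since $T$ is not a star, $q$ has an internal neighbor $q'$. If $z$ were a leaf of $T$, then all neighbors of $q$ in $A$ would lie in a single module, namely that of $q'$. Then $q'$ would be the only one, which is impossible. So $z$ is internal in $T$.

Thus the internal vertices of the copy occupy distinct modules $M_z$ with $z$ internal. By counting, they occupy all such modules. In particular, $A$ meets $M_{v_2}$, $M_{v_3}$, and $M_{v_4}$, and so contains a triangle, a contradiction.
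\end{proof}

\begin{lemma}
\label{lem:long-if}
If $\Phi$ is satisfiable, then $G_\Phi$ has a solution.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. In each block $V_B$, choose a non-neighbor $s_B$ of $w_B$ whose label is true. Let $S$ consist of all the vertices $w_B$ and $s_B$, and let $F=G_\Phi\oplus S$. In $F$, the set $S$ induces a matching with edges $w_Bs_B$. No conflict lies inside $S$, so the conflict gadgets are the same in $F$ as in $G_\Phi$. Suppose that $A$ induces $T$ in $F$.

\medskip\noindent\emph{Case 1: $A$ meets some $I_{uv}$.}
Put $X=A\cap I_{uv}$ and $Z=A\cap\{u,v\}$, and let $Y$ be the rest of $A$. By Lemma~\ref{lem:gadget}, $Y$ is nonempty. Also, $X$ is adjacent to $Y$, and $Z$ is a clique. By Lemma~\ref{lem:cut}, $T$ is a broom, $Z=\{u,v\}$, and some vertex of $I_{uv}$ is adjacent to neither $u$ nor $v$. But in a broom, the second and fourth vertices of every $P_5$ are $c$ and $c_2$, and every other vertex is adjacent to one of these two. So every vertex of $I_{uv}$ is adjacent to $u$ or $v$, a contradiction.

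\medskip\noindent\emph{Case 2: $A$ lies in the union of the blocks.}
Since $S$ induces a matching, $A\not\subseteq S$. Choose $B$ such that $X=(A\cap V_B)\setminus S$ is nonempty, and put $Z=A\cap\{w_B,s_B\}$ and $Y=A\setminus V_B$. In $F$, the block $V_B$ has $t$ vertices and $t$ edges, so $A\ne V_B$ and $Y$ is nonempty. Again $X$ is adjacent to $Y$, and $Z$ is a clique. By Lemma~\ref{lem:cut}, $A$ induces a broom with $\{c_2,c_3\}=\{w_B,s_B\}$ and $\{X,Y\}=\{\{c\},N(c)\}$, where $N(c)$ is taken in the broom.

A vertex of $Y$ is adjacent to neither of $w_B,s_B$ if it lies in $S$, and to both otherwise. As $c_1$ is adjacent to exactly one of them, $c_1\notin Y$, and hence $Y=\{c\}$. So $A\cap V_B$ has $t-1$ vertices and induces just two edges, $c_1c_2$ and $c_2c_3$. However, the vertex of $V_B$ missing from $A$ is not in $S$, so its degree within the block is at most $t-3$, the maximum degree of the broom $T$. Deleting it leaves at least three of the $t$ edges, a contradiction.
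\end{proof}

\begin{lemma}
\label{lem:long-onlyif}
If $G_\Phi$ has a solution, then $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
Let $S$ be a solution. By Observation~\ref{obs:solution}(ii), each copy of $\overline{T}$ in a conflict gadget has a vertex outside $S$. Together with $u$ and $v$, these vertices induce $T$ plus the edge $uv$. By Observation~\ref{obs:solution}(iii), no conflict lies inside $S$.

By Observation~\ref{obs:solution}(i), each block $V_B$ contains a labeled vertex $s_B\in S$. Set each variable $B$ so that the label of $s_B$ is true. If the vertex chosen in a clause block had a false label, it would form a conflict with the vertex chosen for the variable of that label. So every clause has a true literal.
\end{proof}

Lemmas~\ref{lem:long-if} and~\ref{lem:long-onlyif} prove Theorem~\ref{thm:long}.

\subsection{Stars and bistars}
\label{sub:short}

\begin{theorem}
\label{thm:short}
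If $0\le x\le y$ and $y\ge4$, then \SC{T_{x,y}} is hard.
\end{theorem}

Let $T=T_{x,y}$. We first encode the formula in a \emph{skeleton}, in which only certain vertices, the \emph{ports}, are meant to enter the solution. We then enforce this restriction.

\begin{construction}
\label{con:short}
From a \TSAT\ formula $\Phi$, build the skeleton as follows.
\begin{itemize}
\item The ports are a vertex $w$ and one vertex for each of the $2n$ literals. Join the two literals of each variable by an edge.
\item For each variable, add a \emph{hub} adjacent to its two literals and to $y-2$ new pendant vertices. For each clause, add a hub adjacent to $w$, to its three literals, and to $y-4$ new pendant vertices.
\item Add a vertex $p$ adjacent to $x$ new pendant vertices. Make $p$ and all the hubs pairwise adjacent.
\end{itemize}
To obtain $G_\Phi$, replace every vertex of the skeleton other than the ports by a clique of size $y$, called its \emph{bag}. Let $P$ be the bag of $p$. Finally, add a separate component made of a set $R$ inducing $T$ and sets $Q,Q_1,\dots,Q_x$ each inducing $\overline{T}$. The set $Q$ is adjacent to $R,Q_1,\dots,Q_x$, and there are no other edges between these sets.
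\end{construction}

The graph $G_\Phi$ has $O(n+m)$ vertices. The separate component prevents a solution from containing a whole bag.

\begin{lemma}
\label{lem:short-if}
If $\Phi$ is satisfiable, then $G_\Phi$ has a solution.
\end{lemma}
\begin{proof}
Fix a satisfying assignment, and let $S_0$ consist of $w$ and the true literals. Put $S=S_0\cup R$ and $F=G_\Phi\oplus S$. The changes are that $S_0$ becomes a clique, $R$ becomes $\overline{T}$, and $S_0$ becomes adjacent to $R$. So $S$ is a union of two cliques of $F$, and Observation~\ref{obs:module} applies to the modules $P,R,Q,Q_1,\dots,Q_x$ of $F$. Let $K$ be the clique formed by $P$ and the bags of the hubs.

We claim that, in $F$, the neighborhood of every vertex outside $P\cup Q$ is covered by $y$ cliques.
\begin{itemize}[nosep]
\item In the bag of a pendant vertex, each neighborhood is a clique.
\item In the bag of a hub, each neighborhood is covered by $K$ and $y$ further sets, each a port or a bag. Two of the ports are adjacent: the two literals for a variable, and $w$ and a true literal for a clause. So $y$ cliques suffice.
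\item The neighborhood of a port is covered by $K$, $S$, and the opposite literal if there is one. This takes at most $4\le y$ cliques.
\item The neighborhood of a vertex of $R$ lies in $S\cup Q$, and that of a vertex of $Q_i$ lies in $Q_i\cup Q$. Again four cliques suffice.
\end{itemize}

Suppose that $A$ induces $T$ in $F$, with $x$-center $a$ and $y$-center $b$. As $b$ has $y+1$ pairwise non-adjacent neighbors, the claim gives $b\in P\cup Q$. If $x=y$, then $a\in P\cup Q$ as well. There is no edge between $P$ and $Q$, so $a$ and $b$ lie in the same one of these modules, contrary to Observation~\ref{obs:module}. Hence $x<y$. The neighborhood of a vertex of $P$ is covered by $x+1\le y$ cliques, so $b\in Q$.

By Observation~\ref{obs:module}, $A\cap Q=\{b\}$. The $y+1\ge5$ neighbors of $b$ in $A$ therefore lie in $R\cup Q_1\cup\dots\cup Q_x$, which is a union of $2x+2$ cliques. It follows that $x\ge2$. Thus $a$ is internal, and so it is the only vertex of $A$ in its module, which is $R$ or some $Q_i$. The leaves at $a$ lie neither in this module nor in $Q$, so they lie in the clique $S_0$. This is impossible, since there are at least two of them.
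\end{proof}

\begin{lemma}
\label{lem:short-onlyif}
If $G_\Phi$ has a solution, then $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
Let $S$ be a solution. By Observation~\ref{obs:solution}, there are vertices $r\in R\cap S$, $q\in Q\setminus S$, and $q_i\in Q_i\setminus S$ for $1\le i\le x$. If a bag were contained in $S$, then together with $r,q,q_1,\dots,q_x$ it would induce $T$ in $G_\Phi\oplus S$, with $y$-center $r$ and $x$-center $q$. So we can pick a vertex outside $S$ from every bag. These vertices and the ports induce in $G_\Phi$ a copy of the skeleton in which only ports belong to $S$.

In this copy, consider a hub, the $y$ ports and pendant vertices attached to it, the vertex $p$, and the $x$ pendant vertices of $p$. For a variable hub, they induce $T$ plus the edge between the two literals. By Observation~\ref{obs:solution}(iii), at most one of these literals is in $S$. For a clause hub, they induce $T$. By Observation~\ref{obs:solution}(i), two of its four ports are in $S$, and at least one of the two is a literal. Hence there is an assignment that makes all literals in $S$ true, and it satisfies $\Phi$.
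\end{proof}

Lemmas~\ref{lem:short-if} and~\ref{lem:short-onlyif} prove Theorem~\ref{thm:short}.

\subsection{Combining the two reductions}
\label{sub:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $T$ contains a $P_5$, apply Theorem~\ref{thm:long}. Otherwise $T=T_{x,y}$ for some $0\le x\le y$, and its maximum degree $y+1$ is at least 5. Then Theorem~\ref{thm:short} applies.
\end{proof}

The set $\mathcal{T}$ of~\cite{APSS} consists of the paths on at most five vertices, the stars with at most four leaves, the bistars $T_{x,y}$ with $x\le y\le4$, and certain further trees that contain a $P_5$.

\begin{corollary}[the main theorem of~\cite{APSS}]
\label{cor:original}
For every tree $T\notin\mathcal{T}$, the problem \SC{T} is NP-complete, and under the ETH it has no algorithm with running time $2^{o(|V(G)|)}$.
\end{corollary}
\begin{proof}
The trees with no induced $P_5$ and no induced $K_{1,5}$ are $P_1$, $P_2$, $P_3$, $K_{1,3}$, $K_{1,4}$, and the six bistars $T_{x,y}$ with $1\le x\le y\le3$. All eleven belong to $\mathcal{T}$, so Theorem~\ref{thm:main} applies to $T$.
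\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

Four of the eleven trees outside Theorem~\ref{thm:main} are paths on at most four vertices, for which the problem is solvable in polynomial time~\cite{FGST}. So paths are now fully classified: the problem is polynomial-time solvable for $P_\ell$ with $\ell\le4$ and NP-complete for $\ell\ge5$.

The other seven trees, listed in Section~\ref{sec:intro}, are stars and bistars of maximum degree three or four. Construction~\ref{con:long} does not reach them because it needs two non-adjacent internal vertices. Construction~\ref{con:short} does not reach them because a clause hub needs four ports in addition to $p$. The smallest open case is the claw, for which the authors of~\cite{APSS} suggest that a polynomial-time algorithm may exist.

\end{document}
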